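# The largest pole of Igusa's local zeta function and monodromy in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the monodromy conjecture in characteristic $p$ for the largest pole of Igusa's local zeta function. For an isolated hypersurface singularity of any dimension, we bound the multiplicities of the $\ell$-adic monodromy eigenvalues from below by stable ranks of Cartier operators. It follows that a log canonical threshold which is computed by a divisor, has denominator prime to $p$, and equals the $F$-pure threshold gives an eigenvalue. For every $p\geq5$ we show that the last hypothesis cannot be replaced by tameness of the monodromy.

## 1. Introduction

Fix a finite field $\mathbb F_q$ of characteristic $p$ with algebraic closure $k$. Put $K=\mathbb F_q((\pi))$ and $\mathcal O_K=\mathbb F_q[[\pi]]$. For $f\in\mathbb F_q[x_1,\dots,x_n]$, Igusa's local zeta function is

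$$Z(f,s)=\int_{\mathcal O_K^n}|f(x)|_K^s\,|dx|,\qquad \operatorname{Re}(s)>0 .$$

It encodes the numbers $N_j$ of zeros of $f$ modulo $\pi^j$. When it is rational, its largest real pole gives their rate of growth.

In characteristic zero, the monodromy conjecture predicts that each pole $s_0$ gives an eigenvalue $\exp(2\pi i\operatorname{Re}s_0)$ of the local monodromy (see [10]). Known cases include curves [18], semiquasihomogeneous polynomials [2], hyperplane arrangements [6], [26], and the remarkable poles of [5]. For the largest pole, which is minus the log canonical threshold, the prediction is a classical theorem ([25], [17, Thm. 10.6]). Budur [4] extended that theorem to the jumping numbers of multiplier ideals.

Zúñiga-Galindo [27] determined the possible poles for semiquasihomogeneous polynomials in every characteristic, but compared them with the Bernstein polynomial only over number fields. In characteristic $p$ the natural comparison is with the $\ell$-adic nearby cycles. We call an *eigenvalue of monodromy* an eigenvalue of a generator of tame inertia on the wild inertia invariants of their stalks. We call $f$ *tame* if wild inertia acts trivially on these stalks. Some hypothesis is needed for such a comparison, since $y^2+x^p$ has no vanishing cycles at all. For abelian varieties, Halle and Nicaise [13] showed that tameness is enough.

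Our hypothesis concerns the Cartier operator. Let $c\in(0,1)$ be a rational number with $(q-1)c\in\mathbb Z$. Let $\mathcal V$ be a finite set of divisorial valuations centered at the origin, and let $a(v)$ denote the log discrepancy of $v$. In the local ring $R$ of $\mathbb A^n_k$ at the origin, put

$$J=\{g\in R : v(g)+a(v)>c\,v(f)\ \text{ for all } v\in\mathcal V\}.\tag{1.1}$$

This ideal contains the multiplier ideal of $f^c$. The Cartier operator $\mathcal C$ induces a semilinear map $\Phi(g)=\mathcal C(f^{(q-1)c}g)$ on $R/J$. Its *stable rank* is the dimension of the image of its high powers. Our main result is the following.

**Theorem 3.4.** *Let $n\ge2$, and let the origin be an isolated singular point of the hypersurface $f=0$. Let $r$ be the denominator of $c$, and let $\varrho$ be the stable rank of $\Phi$ on $R/J$. Then the monodromy at the origin has at least $\varrho$ independent eigenvectors for some eigenvalue of order $r$.*

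The proof uses neither tameness nor resolution of singularities.

**Corollary 3.5.** *Let the origin be an isolated singular point of $f=0$, with $n\geq 2$. Suppose that the $F$-pure threshold $c$ of $f$ at the origin is less than $1$ and has denominator $r$ prime to $p$. Suppose also that $a(v)=c\,v(f)$ for a divisorial valuation $v$ centered at the origin. Then the monodromy has an eigenvalue of order $r$.*

Corollary 3.6 restates this for the largest pole of $Z(f,s)$. The second result shows that tameness cannot replace the hypothesis on the $F$-pure threshold.

**Theorem 4.6.** *Let $p\geq5$ and $d=p^2+4p+1$. There is a tame polynomial $f$ in four variables over $\mathbb F_p$ with the following properties.*

1. *The origin is the only singular point of $f=0$, and it is an isolated critical point of $f$.*
2. *For every power $q$ of $p$, the function $Z(f,s)$ is rational in $q^{-s}$, and its largest real pole is $-4p/d$.*
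3. *The denominator $d/2$ of this pole is prime to $p$ and divides the order of no eigenvalue of monodromy.*

We do not prove the rationality of $Z(f,s)$ in general, nor the monodromy conjecture in characteristic zero.

The proof of Theorem 3.4 places the singularity on a cyclic cover of projective space. This device comes from complex geometry, where Loeser and Vaquié [19] used it together with Hodge theory. We replace Hodge theory by a comparison between the $p$-adic valuations and the weights of Frobenius eigenvalues. Relations between $F$-jumping numbers and analogues of the Bernstein polynomial or the $V$-filtration are given in [20], [1], [23]. Those works do not concern $\ell$-adic monodromy, and Example 3.8 shows that an $F$-jumping number need not give an eigenvalue. Section 4 uses toric methods in the style of Denef and Hoornaert [11].

## 2. Preliminaries

Fix a prime $\ell\ne p$. For a function $\varphi$ on a variety over $k$, let $\Psi(\varphi)$ be the nearby cycles complex of $\overline{\mathbb Q}_\ell$, with its action of the inertia group $\Gamma$ [9]. The eigenvalues of monodromy are roots of unity of order prime to $p$. If $\mathcal L$ is a Kummer sheaf on $\mathbb G_m$ and $j$ is the inclusion of $\{\varphi\neq0\}$, then

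$$(Rj_*\varphi^*\mathcal L)_z=R\Gamma(\Gamma,\Psi(\varphi)_z\otimes\mathcal L)\qquad\text{for }\varphi(z)=0.\tag{2.1}$$

Hence this stalk is nonzero exactly when the inverse of the monodromy of $\mathcal L$ is an eigenvalue at $z$.

Suppose that $z$ is an isolated singular point of a hypersurface $\varphi=0$ in a smooth $n$-fold, with $n\geq 2$. By perversity [15], the vanishing cycles at $z$ lie in degree $n-1$. For nontrivial $\mathcal L$, the space $(R^{n-1}j_*\varphi^*\mathcal L)_z$ is therefore the corresponding eigenspace.

The Cartier operator is the additive map defined by

$$\mathcal C(\lambda x^\alpha)=\lambda^{1/q}\prod_i x_i^{(\alpha_i+1)/q-1},$$

where the right side is zero unless all exponents are integers. Its action on top forms is independent of coordinates and preserves logarithmic poles. Thus

$$v(\mathcal Cg)+a(v)\ge \frac{v(g)+a(v)}{q}$$

for every divisorial valuation $v$. It follows that $\Phi(J)\subset J$. Replacing $q$ by a power replaces $\Phi$ by a power, so the stable rank does not change. Stable rank is additive in exact sequences and invariant under duality.

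**Definition 2.1.** A variety $X$ with a divisor $D$ is *toroidal at $z$* if a neighborhood of $z$ has an étale map to an affine toric variety which sends $z$ to the closed orbit and pulls the toric boundary back to $D$.

We write $\sigma_z$ for the cone of this toric variety and $\Lambda_z$ for the lattice in its linear span. A function $\varphi$ invertible off $D$ has an order $\operatorname{ord}_\rho\varphi$, which is linear in $\rho\in\Lambda_z$. Modulo $p$, this order is the residue of $d\varphi/\varphi$ along $\rho$. Values of differential forms at $z$ are always taken in the vector bundle $\Omega^1(\log D)$.

The next statement is a form of Nakayama's theorem on log smooth families [21]. We include a short proof.

**Proposition 2.2.** *Let $(X,D)$ be toroidal at $z$. Let $\varphi$ vanish at $z$ and be invertible off $D$, and suppose that $d\varphi/\varphi$ is nonzero at $z$. Then wild inertia acts trivially on $\Psi(\varphi)_z$, and the order of each eigenvalue divides $\operatorname{ord}_\rho\varphi$ for all $\rho\in\Lambda_z$.*

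*Proof.* Étale locally, $X=X_\sigma\times\mathbb G_m^j$, where $X_\sigma$ has a fixed point $o$, and $\varphi=\varepsilon\chi^\mu$ with $\varepsilon$ a unit and $\chi^\mu$ a character.

If $p\nmid\mu$, choose a cocharacter $\rho$ with $\langle\mu,\rho\rangle$ prime to $p$. Acting on the chart by $\rho(\varepsilon^{1/\langle\mu,\rho\rangle})$ removes $\varepsilon$. If $p\mid\mu$, the hypothesis lets us take $\varepsilon$ as a coordinate on $\mathbb G_m^j$. Extracting a root of this coordinate is a composite of an étale map and a universal homeomorphism, and afterwards the same substitution removes $\varepsilon$. By smooth base change we may assume that $X=X_\sigma$, $\varphi=\chi^\mu$ and $z=o$.

We prove tameness by induction on $\dim\sigma$. Extend $\chi^\mu$ to a proper toric morphism $\overline X\to\mathbb A^1$. At a point which is not fixed by the torus, the same substitution reduces the question to a smaller cone. So the wild part of $\Psi$, which is a direct summand, has finite support. Its cohomology is the wild part of the cohomology of the generic fiber. This is zero, because the family over $\mathbb G_m$ becomes trivial after extracting a root of the parameter. Hence the wild part vanishes.

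Finally, pulling $Rj_*\varphi^*\mathcal L$ back by the action of a cocharacter $\rho$ gives its exterior product with $\mathcal L^{\otimes\langle\mu,\rho\rangle}$. Since $o$ is fixed, the stalk at $o$ vanishes unless that power of $\mathcal L$ is trivial. Now apply (2.1). ∎

**Lemma 2.3.** *Let $(X,D)$ be toroidal at $z$, and let $f=\sum f_i$ with every $f_i$ invertible off $D$. Suppose that one term $f_{i_0}$ divides all the others. Put $\psi=f/f_{i_0}$, and let $I$ be the set of $i$ for which $f_i/f_{i_0}$ is a unit at $z$. Assume that the forms $df_i/f_i$, $i\in I$, are linearly independent at $z$.*

*If $\psi(z)=0$, then adding $\{\psi=0\}$ to $D$ keeps the pair toroidal at $z$. In either case, $df/f$ is nonzero at $z$ for the resulting boundary.*

*Proof.* For $i\notin I$, the function $f_i/f_{i_0}$ vanishes at $z$. So the value of $df/f_{i_0}$ at $z$ is a combination of the $df_i/f_i$, $i\in I$, with nonzero coefficients. It is therefore nonzero, which settles the case $\psi(z)\ne0$.

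If $\psi(z)=0$, this value equals $d\psi(z)$. Thus $\psi$ has nonzero differential along the stratum through $z$, and can be taken as a coordinate on it. The form $df/f$ has residue $1$ along $\psi=0$. ∎

## 3. Eigenvalues of monodromy and the Cartier operator

We keep the hypotheses of Theorem 3.4 and put $e=(q-1)c$. We enlarge $q$ whenever this is needed to define the objects below over $\mathbb F_q$. Cohomology is taken over $k$, and $\mathfrak m$ is the maximal ideal of $R$.

**Lemma 3.1.** *For every large multiple $\delta$ of $r$ there is a form $P$ of degree $\delta$ on $\mathbb P^n$, whose zero set is smooth away from the origin, such that replacing $f$ by $P(1,x)$ changes neither $J$, nor the operator $\Phi$ on $R/J$, nor the stalks (2.1) at the origin.*

*Proof.* Let $P(1,x)\equiv f \bmod\mathfrak m^M$ with $M$ large. Then $v(P(1,x))=v(f)$ for $v\in\mathcal V$, and $\mathcal C(\mathfrak m^M)\subset J$. This gives the assertions on $J$ and $\Phi$.

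An isolated hypersurface singularity is finitely determined for contact equivalence in every characteristic [3]. By Artin approximation, the two equations agree on the henselization up to an automorphism and a unit. That unit has roots of all orders prime to $p$, so the stalks (2.1) agree.

For $\delta>M$, the forms of degree $\delta$ vanishing to order $M$ at the origin define an immersion of its complement. Apply Bertini's theorem to their span together with the homogenization of $f$. ∎

Let $S\to\mathbb P^n$ be the cyclic cover $w^r=P$. It is normal, and the direct image of $\mathcal O_S$ is $\bigoplus_{j=0}^{r-1}\mathcal O(-j\delta/r)\,w^j$. Let $\chi$ be the character of $\mu_r$ on the summand with $j=cr$. It has order $r$. A subscript $\chi$ denotes the isotypic part. The $q$-th power map preserves this summand and acts on $\mathcal O(-c\delta)$ by $g\mapsto P^eg^q$.

Let $\mathbb W$ be the ring of Witt vectors of $\mathbb F_q$. Lift $\chi$ to $\mathbb W$, and fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\overline{\mathbb Q}_p$. Let $j:U\to\mathbb P^n$ be the complement of $P=0$, and let $\mathcal L_\chi$ be the rank one $\ell$-adic sheaf on $U$ cut out from the cover by $\chi$. Finally, let $b$ be the stable rank of the $q$-th power map on $H^n(S,\mathcal O_S)_\chi$.

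**Lemma 3.2.** *The $\mathbb W$-module $H^n_{\text{ét}}(S,\mathbb W)_\chi$ is free of rank $b$. The eigenvalues of Frobenius on it are, with multiplicity, the eigenvalues on $H^n_c(U,\mathcal L_\chi)$ which are $p$-adic units.*

*Proof.* The line bundle $\mathcal O(-c\delta)$ has cohomology only in degree $n$. By the Artin–Schreier sequence, $H^i_{\text{ét}}(S,\mathbb F_q)_\chi$ vanishes for $i\neq n$ and has dimension $b$ for $i=n$. By dévissage, $H^i_{\text{ét}}(S,\mathbb W)_\chi$ vanishes for $i\ne n$ and is free of rank $b$ for $i=n$.

The cover is totally ramified over $P=0$. So this module is the compactly supported cohomology of a lisse $\mathbb W$-sheaf on $U$, which has the same $L$-function as $\mathcal L_\chi$. By the theorem of Emerton and Kisin [12], the $L$-function of such a sheaf differs from the alternating product of the characteristic polynomials on its étale cohomology by a function without zeros or poles on the closed $p$-adic unit disc.

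On the $\ell$-adic side, $H^i_c(U,\mathcal L_\chi)=0$ for $i<n$, since $U$ is smooth and affine. For $i>n$ the eigenvalues are divisible by $q$ as algebraic integers [9, Exp. XXI, §5]. Hence the unit reciprocal zeros or poles of the $L$-function are exactly the unit eigenvalues in degree $n$. ∎

Choose a normal projective birational model $Y\to\mathbb P^n$, which is an isomorphism away from the origin and on which each $v\in\mathcal V$ is a divisor. Let $S'$ be the normalization of $Y$ in the function field of $S$. Let $b'$ be the stable rank of the $q$-th power map on $H^n(S',\mathcal O_{S'})_\chi$.

**Lemma 3.3.** *We have $b-b'\geq\varrho$.*

*Proof.* By Serre duality, the dual of $H^n(S,\mathcal O_S)_\chi$ is the space $V$ of forms $g\,dx$ with $\deg g\le c\delta-n-1$. The transpose of the $q$-th power map is $g\mapsto\mathcal C(P^eg)$.

The $\chi$-part of the direct image of $\mathcal O_{S'}$ on $Y$ is

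$$\mathcal M=\mathcal O_Y(\lfloor c\operatorname{div}P\rfloor)\otimes\mathcal O(-c\delta).$$

The dual of $H^n(Y,\mathcal M)$ is $V'=\operatorname{Hom}(\mathcal M,\omega_Y)$. It is a subspace of $V$ which is stable under the Cartier operator. An element $g\,dx$ of $V'$ satisfies

$$v(g)+a(v)-1\ge\lfloor c\,v(f)\rfloor\qquad(v\in\mathcal V),$$

so $g\in J$. For large $\delta$, the map $V/V'\to R/J$ is therefore defined and surjective. It commutes with the operators, and the lemma follows. ∎

**Theorem 3.4.** *Let $n\ge2$, and let the origin be an isolated singular point of $f=0$. Let $r$ be the denominator of $c$, and let $\varrho$ be the stable rank of $\Phi$ on $R/J$. Then the monodromy at the origin has at least $\varrho$ independent eigenvectors for some eigenvalue of order $r$.*

*Proof.* The module $H^n_{\text{ét}}(S',\mathbb W)_\chi$ is finitely generated, and its reduction modulo $p$ embeds in $H^n_{\text{ét}}(S',\mathbb F_q)_\chi$. Its rank is thus at most $b'$. By Lemmas 3.2 and 3.3, the kernel of

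$$H^n_{\text{ét}}(S,\mathbb W)_\chi\longrightarrow H^n_{\text{ét}}(S',\mathbb W)_\chi$$

has rank at least $\varrho$.

The map $S'\to S$ is an isomorphism except over one point. Let $Z$ be the fiber over that point. By proper base change, the kernel above is a quotient of $H^{n-1}_{\text{ét}}(Z,\mathbb W)_\chi$.

The Frobenius eigenvalues on $H^{n-1}_{\text{ét}}(Z,\mathbb Q_p)$ are Weil numbers of weight at most $n-1$. Indeed, $Z$ is proper, so it has a proper hypercovering by smooth projective varieties [7]. For such a variety, $H^i_{\text{ét}}(-,\mathbb Q_p)$ is the slope zero part of crystalline cohomology [14, II.5], which has weight $i$ [16].

By Lemma 3.2, the space $H^n_c(U,\mathcal L_\chi)$ has at least $\varrho$ eigenvalues of weight less than $n$. Since $U$ is smooth, $H^n(U,\mathcal L_\chi)$ has weights at least $n$ [8]. So the kernel of $H^n_c(U,\mathcal L_\chi)\to H^n(U,\mathcal L_\chi)$ has dimension at least $\varrho$.

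This kernel is a quotient of $H^{n-1}(\{P=0\},Rj_*\mathcal L_\chi)$. Since $\chi\neq1$, the complex $Rj_*\mathcal L_\chi$ vanishes at the smooth points of $P=0$. Therefore $(R^{n-1}j_*\mathcal L_\chi)_0$ has dimension at least $\varrho$. By Lemma 3.1 and (2.1), this is an eigenspace of the monodromy of $f$ for an eigenvalue of order $r$. ∎

The $F$-pure threshold of $f$ at the origin is the limit of $\nu_f(p^j)/p^j$, where $\nu_f(p^j)$ is the largest $i$ with $f^i\notin(x_1^{p^j},\dots,x_n^{p^j})$. It never exceeds the log canonical threshold [24].

**Corollary 3.5.** *Let the origin be an isolated singular point of $f=0$, with $n\geq 2$. Suppose that the $F$-pure threshold $c$ of $f$ at the origin is less than $1$ and has denominator $r$ prime to $p$. Suppose also that $a(v)=c\,v(f)$ for a divisorial valuation $v$ centered at the origin. Then the monodromy has an eigenvalue of order $r$.*

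*Proof.* Take $q\equiv1\bmod r$ and $\mathcal V=\{v\}$, so that $J=\mathfrak m$. By [20, Prop. 1.9], we have $\nu_f(q)=\lceil cq\rceil-1=e$. Thus $f^e$ contains a monomial with all exponents less than $q$, and $\Phi(g)$ is a unit for a suitable monomial $g$. Since $\Phi(\mathfrak m)\subset\mathfrak m$, the operator $\Phi$ is nonzero on $R/\mathfrak m$. Hence $\varrho=1$. ∎

**Corollary 3.6.** *Suppose that the origin is the only singular point of $f=0$, with $n\geq2$, and that $f$ has an embedded resolution over $\mathbb F_q$. Let $-c>-1$ be the largest real pole of $Z(f,s)$. If $c$ equals the $F$-pure threshold and its denominator is prime to $p$, then that denominator is the order of an eigenvalue of monodromy.*

*Proof.* The real part of each pole is $-a(v)/v(f)$ for a divisor $v$ of the resolution [10]. If this ratio is greater than $-1$, then $v$ is centered at the singular point. Apply Corollary 3.5. ∎

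The resolution is used here only to attach a divisor to the pole. For recent announcements on resolution in characteristic $p$, see [22].

**Example 3.7.** Let $f$ be semiquasihomogeneous in the sense of [27], with exponents $\alpha$, weight $d>|\alpha|$, and quasihomogeneous part $f_0$. The monomial valuation $v$ with weights $\alpha$ has $a(v)/v(f)=|\alpha|/d$. Suppose that $e=(q-1)|\alpha|/d$ is an integer. Then $\varrho=1$ exactly when $(x_1\cdots x_n)^{q-1}$ occurs in $f_0^{\,e}$. In that case the denominator of the candidate pole $-|\alpha|/d$ of [27] is the order of an eigenvalue.

**Example 3.8.** The valuation in Corollary 3.5 is necessary. For $p\equiv19\bmod20$, the $F$-pure threshold of $x^5+y^4+x^3y^2$ is $(9p-11)/(20(p-1))$ [20, §4]. These numbers have unbounded denominators prime to $p$. The eigenvalues of monodromy have order dividing $20$, as one sees on the blow-up with weights $(4,5)$.

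## 4. Tameness does not suffice

Let $p\ge5$, $d=p^2+4p+1$ and $m=(p+1)^2$. Choose distinct nonsquares $\gamma_1,\gamma_2\in\mathbb F_p$. In the variables $x=(x_1,x_2)$ and $y=(y_1,y_2)$, put

$$A=x_1y_2-x_2y_1,\qquad B=x_1y_2^p-x_2y_1^p,\qquad C=x_1x_2^p-x_2x_1^p,$$

$$G=x_1^m-\gamma_1x_2^m,\qquad H=y_1^m-\gamma_2y_2^m.$$

Our polynomial is

$$f=f_1+f_2+f_3+f_4,\qquad f_1=AC,\quad f_2=A^2B,\quad f_3=G,\quad f_4=H.\tag{4.1}$$

Give $x$ and $y$ the weights $\rho_0=(\frac{p+1}2,\frac{p-1}2)$. Then $F=f_1+f_2$ is weighted homogeneous of degree $d/2$, and $G$ and $H$ have higher degree.

The integer $d=(p+2)^2-3$ exceeds $6$ and is divisible by neither $4$ nor $9$. So it has a prime factor $l\geq5$, which we fix. Each of

$$p,\quad p-1,\quad p+1,\quad p+2,\quad 2p+1,\quad p^2+p+1\tag{4.2}$$

has greatest common divisor with $d$ dividing $6$. Hence all of them are prime to $l$.

**Lemma 4.1.** *The origin is the only singular point of $f=0$.*

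*Proof.* At a critical point, the Euler operators in $x$ and in $y$ give $2f_1+3f_2+f_3=0$ and $f_1+2f_2+f_4=0$. Hence $f=2H$ there, and $H=0$ at a singular point. The derivation $x_1\partial_{y_1}+x_2\partial_{y_2}$ kills $A,B,C,G$, so also $x\cdot\nabla H(y)=0$.

Suppose that $y\ne0$. Then $\nabla H(y)\neq0$ and $y\cdot\nabla H(y)=0$, so $x$ is proportional to $y$. Thus $A=0$, and then $G=0$. Since $\gamma_1\ne\gamma_2$, this forces $x=0$. But then $\nabla_yf=\nabla H\ne0$, a contradiction. So $y=0$, and $\nabla_xf=\nabla G=0$ gives $x=0$. ∎

**Lemma 4.2.** *No character of $\mu_{d/2}$ of order divisible by $l$ occurs in $H^*_c(\{F=1\},\overline{\mathbb Q}_\ell)$.*

*Proof.* The functions $A^p$ and $B$ are linear forms in $y_1^p,y_2^p$ with determinant $\pm C$. On the open set $C\neq0$, the map $(x,y)\mapsto(x,A,B)$ is therefore a universal homeomorphism. The equation $F=1$ says that $A\ne0$ and $B=(1-AC)/A^2$. So $\{F=1,\,C\ne0\}$ has the same cohomology as $\{(x,A):C(x)\ne0,\ A\ne0\}$. On the latter, the action of $\mu_{d/2}$ extends to the connected group $\mathbb G_m$. It is thus trivial on cohomology.

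The locus $\{F=1,\,C=0\}$ consists of $p+1$ copies of $\{x_1^3y_2^{p+2}=1\}\times\mathbb A^1$. The first factor is a group with one or three components, on which $\mu_{d/2}$ acts by translations. It acts on the second factor by scaling. So all cubes act trivially on cohomology. ∎

### A toroidal model

Regard $A,B,C,G,H$ as curves in $\mathbb P^1\times\mathbb P^1$. The first is the diagonal, the second is the graph of Frobenius, and the third is the union of the fibers over the points $x\in\mathbb P^1(\mathbb F_p)$. Any two of these three meet only in the $p+1$ rational points of the diagonal. In the chart $x_1=y_1=1$, the functions $A,C$ are étale coordinates and $B=A^p+C$. The group $SL_2(\mathbb F_p)$ fixes $A,B,C$, so this describes all $p+1$ points.

Let $T$ be the blow-up of the ideal $(B,C)$, which is locally $(A^p,C)$. Let $E$ be the union of its exceptional curves. We keep the letters $A,B,C,G,H$ for the strict transforms. The functions $A,B,C$ have orders $1,p,p$ along $E$, which has log discrepancy $p+1$. The pairs that meet in $T$ are

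$$EA,\quad EB,\quad EC,\quad AG,\quad AH,\quad BH,\quad CH,\quad GH,\quad BG.$$

No three meet, because $G$ and $H$ have no roots over $\mathbb F_p$ and have disjoint, Frobenius-stable sets of roots. With this boundary, $T$ is toroidal except at the tangency points $B\cap G$.

Let $W$ be the pullback to $T$ of the rank two bundle $\mathrm{Bl}_0\mathbb A^2\times\mathrm{Bl}_0\mathbb A^2\to\mathbb P^1\times\mathbb P^1$. Denote its fiber coordinates by $u_1,u_2$, and add their zero divisors to the boundary. Over a point $t\in T$, a lattice vector has the form $\rho=(\alpha,\beta,\eta)$, where $\alpha,\beta$ are the orders of $u_1,u_2$ and $\eta\in\Lambda_t$. The orders $L_i$ of the $f_i$ are

$$\begin{aligned}
L_1&=(p+2)\alpha+\beta+\operatorname{ord}_\eta(AC), & L_3&=m\alpha+\operatorname{ord}_\eta G,\\
L_2&=3\alpha+(p+2)\beta+\operatorname{ord}_\eta(A^2B), & L_4&=m\beta+\operatorname{ord}_\eta H.
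\end{aligned}$$

Let $W'\to W$ be the blow-up of $u_1=u_2=0$ with weights $\rho_0$. Its exceptional divisor $E_0$ is the fiber of $W'$ over the origin of $\mathbb A^4$. Let $U_i$ be the strict transform of $u_i=0$.

At a point $w\in E_0$ over $B\cap G$ we use the following convention.

* If $w\notin U_1$, then $f_2/f_1$ is regular and vanishes at $w$. We absorb $f_2$ into $f_1$, discard the index $2$, and remove $B$ from the boundary.
* If $w\in U_1$, then $f_3/f_1$ is regular and vanishes at $w$. We absorb $f_3$ into $f_1$, discard the index $3$, and remove $G$ from the boundary.

This multiplies $f_1$ by a unit and does not change the ideal $(f_1,\dots,f_4)$. With this convention, $W'$ is toroidal at every point of $E_0$, and the remaining $f_i$ are invertible off the boundary.

Let $X$ be the normalized blow-up of $(f_1,\dots,f_4)$ on $W'$, and let $h:X\to\mathbb A^4$ be the resulting proper birational map. Locally over $W'$, it is a toric modification. Fix $z\in h^{-1}(0)$ with images $w\in W'$ and $t\in T$. Let $I$ be the set of indices $i$ for which $f_i$ generates the ideal at $z$. Choose $\rho=(\alpha,\beta,\eta)$ in the relative interior of $\sigma_z$. Then $\rho$ lies in the relative interior of $\sigma_w$, we have $\alpha,\beta>0$, and $I$ is the set of indices for which $L_i(\rho)$ is minimal.

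**Lemma 4.3.**

1. *If $t\notin B\cup C$, then $I\not\supset\{1,2,3\}$.*
2. *If $t\notin G\cup H$, and $\operatorname{ord}_\eta(AC)=0$ or $\operatorname{ord}_\eta(A^2B)=0$, then $I\not\supset\{3,4\}$.*
3. *If $t\notin A\cup B\cup C\cup E$ and $I\supset\{1,2\}$, then $(\alpha,\beta)$ is proportional to $\rho_0$ and $I=\{1,2\}$.*

*Proof.* (1) Put $\kappa=\operatorname{ord}_\eta A$. Here $\operatorname{ord}_\eta B=\operatorname{ord}_\eta C\le p\kappa$. The equality $L_1=L_2$ reads $(p-1)\alpha=(p+1)\beta+\kappa$. It gives

$$L_1\le(p+2)\alpha+(p+1)(\beta+\kappa)\le(p^2+p+1)\alpha<L_3.$$

(2) The equality $L_3=L_4$ gives $\alpha=\beta$. Then $\min(L_1,L_2)\le(p+5)\alpha<L_3$.

(3) The equality $L_1=L_2$ reads $(p-1)\alpha=(p+1)\beta$, and $G,H$ have higher weighted degree than $F$. ∎

**Lemma 4.4.** *The forms $df_i/f_i$, $i\in I$, are linearly independent at $z$.*

*Proof.* Toric modifications preserve $\Omega^1(\log)$, so we may work at $w$. Suppose that $\sum c_i\,df_i/f_i=0$ at $w$, with $c_i=0$ for $i\notin I$ and not all $c_i$ zero. Pairing with $u_1\partial_{u_1}$ and $u_2\partial_{u_2}$ gives

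$$c_3=-(2c_1+3c_2),\qquad c_4=-(c_1+2c_2).$$

The unit introduced by our convention does not affect these pairings at $w$. Since $p\geq5$, the four $c_i$ are pairwise nonproportional linear forms in $c_1,c_2$. So at most one of them vanishes.

Each boundary curve through $t$ imposes a residue condition. The curves $A,E,H$ give $c_4=0$, the curve $B$ gives $c_2=0$, the curve $C$ gives $c_1=0$, and the curve $G$ gives $c_3=0$. Over $B\cap G$ we have $c_2=c_3=0$ under either convention, which is impossible. The remaining cases are as follows.

* If $t\in A\cup E\cup H$, then $I\supset\{1,2,3\}$ and $t\notin B\cup C$. This contradicts Lemma 4.3(1).
* If $t$ lies on $B$ or on $C$, then it lies on no other curve and $I\supset\{3,4\}$. This contradicts (2).
* If $t$ lies only on $G$, then $I\supset\{1,2,4\}$. This contradicts (3).
* If $t$ lies on no curve, then $I$ has at least three elements. This contradicts (2) or (3). ∎

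By Lemma 2.3, after adding the strict transform of $f=0$ to the boundary, Proposition 2.2 applies to $f\circ h$ at every point of $h^{-1}(0)$.

The part of $W'\smallsetminus(U_1\cup U_2)$ over $T\smallsetminus(A\cup E)$ is the quotient of $\{A\ne0\}\times\mathbb A^1$ by a free action of $\mathbb G_m$. If $\tau$ is the coordinate on $\mathbb A^1$, then $f$ pulls back to $\tau^{d/2}(F+\tau\,\cdots)$. The ideal $(f_1,\dots,f_4)$ is principal along $\tau=0$, so $X=W'$ near this locus. Let $E_0^*=\{F\neq0\}/\mathbb G_m$ be the corresponding open subset of $h^{-1}(0)$.

**Lemma 4.5.** *If an eigenvalue of $\Psi(f\circ h)_z$ has order divisible by $l$, then $z\in E_0^*$.*

*Proof.* By Proposition 2.2, the point $z$ is not on the strict transform of $f=0$, and $l$ divides the order of $f$ on all of $\Lambda_z$. This lattice consists of the vectors of $\Lambda_w$ on which the $L_i$, $i\in I$, agree.

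If these $L_i$ were independent modulo $l$, the image of $\Lambda_w\to\mathbb Z^I$ would have finite index prime to $l$. It would then contain a vector $(j,\dots,j)$ with $l\nmid j$, which is impossible. So there is a nontrivial relation $\sum c_iL_i=0$ on $\Lambda_w$ with coefficients in $\mathbb F_l$, where $c_i=0$ for $i\notin I$. The curves $A,E,B,C,G,H$, when they pass through $t$, force respectively the vanishing of

$$c_1+2c_2,\qquad(p+1)c_1+(p+2)c_2,\qquad c_2,\qquad c_1,\qquad c_3,\qquad c_4.\tag{4.3}$$

*Case 1: $w\in U_1\cup U_2$.* Then $\alpha,\beta$ are independent coordinates on $\Lambda_w$, so

$$-mc_3=(p+2)c_1+3c_2,\qquad -mc_4=c_1+(p+2)c_2 .$$

These two linear forms have determinant $d$, so they are proportional modulo $l$. Thus $c_3,c_4$ are both zero or both nonzero.

If they are zero, then $(c_1,c_2)$ is a nonzero multiple of $(3,-p-2)$. On this vector the first four expressions in (4.3) equal $-(2p+1)$, $-(p^2+p+1)$, $-(p+2)$ and $3$. They are nonzero by (4.2), so $t\notin A\cup B\cup C\cup E$. By Lemma 4.3(3), the vector $(\alpha,\beta)$ is proportional to $\rho_0$. This is impossible, since $\rho$ is interior to $\sigma_w$.

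If they are nonzero, then $t\notin G\cup H$ and $I\supset\{3,4\}$. When $c_1c_2\neq0$, we get $t\notin B\cup C$ and $I=\{1,2,3,4\}$, against Lemma 4.3(1). When only $c_1$ is nonzero, (4.3) gives $\operatorname{ord}_\eta(AC)=0$. When only $c_2$ is nonzero, it gives $\operatorname{ord}_\eta(A^2B)=0$. Both contradict Lemma 4.3(2).

*Case 2: $w\notin U_1\cup U_2$ and $t\in A\cup E$.* Now $(\alpha,\beta)$ is proportional to $\rho_0$. Evaluating the relation on $\rho_0$ gives $(p+1)c_3+(p-1)c_4=0$. If $t\in H$, then $c_4=0$. If $t\notin H$, then $L_4<L_3$ at $\rho$, so $c_3=0$. In both cases $c_3=c_4=0$.

The condition from $A$ or $E$ then forces $c_1c_2\ne0$, so $t\notin B\cup C$ and $I\supset\{1,2\}$. But $L_2-L_1=\operatorname{ord}_\eta A>0$ at $\rho$, a contradiction.

Hence $w\notin U_1\cup U_2$ and $t\notin A\cup E$. Since $z$ is not on the strict transform, it lies in $E_0^*$. ∎

**Theorem 4.6.** *The polynomial (4.1) is tame and has the following properties.*

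1. *The origin is the only singular point of $f=0$, and it is an isolated critical point of $f$.*
2. *For every power $q$ of $p$, the function $Z(f,s)$ is rational in $q^{-s}$, and its largest real pole is $-4p/d$.*
3. *The denominator $d/2$ of this pole is prime to $p$ and divides the order of no eigenvalue of monodromy.*

*Proof.* (1) The logarithmic form $df/f$ has no zeros near $h^{-1}(0)$. Since $h$ is proper, all critical points of $f$ near the origin lie on $f=0$. Now apply Lemma 4.1.

(3) Since $\mathbb A^4$ is smooth and $h$ is proper and birational, $\overline{\mathbb Q}_\ell$ is a direct summand of $Rh_*\overline{\mathbb Q}_\ell$. So $\Psi(f)_0$ is a direct summand of $R\Gamma(h^{-1}(0),\Psi(f\circ h))$. Wild inertia acts trivially on the latter by Proposition 2.2. At the other points of $f=0$ the monodromy is trivial. Thus $f$ is tame.

Let $\zeta$ have order divisible by $l$. By Lemma 4.5, the $\zeta$-part of $\Psi(f\circ h)$ on $h^{-1}(0)$ has zero stalks outside $E_0^*$. On $E_0^*$, the nearby cycles are the direct image of the constant sheaf under the étale $\mu_{d/2}$-cover $\{F=1\}\to E_0^*$. The cohomology of the $\zeta$-part is therefore the $\zeta$-part of $H^*_c(\{F=1\})$, which is zero by Lemma 4.2. Finally, $\gcd(4p,d)=2$ and $l$ divides $d/2$.

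(2) The residue classes of $\mathcal O_K^4$ other than that of the origin contribute a rational function with denominator $1-q^{-1-s}$, by the stationary phase formula [27, (2.3)]. Up to a set of measure zero, the class of the origin is the disjoint union of the images of the residue classes of the points $z\in h^{-1}(0)(\mathbb F_q)$.

The toric charts at such a point are defined over $\mathbb F_q$. Its class therefore contributes

$$q^{-4}(q-1)^{\dim\sigma_z}\sum_{\rho}q^{-\nu(\rho)-s\operatorname{ord}_\rho f},\tag{4.4}$$

where $\rho$ runs over the lattice points in the relative interior of $\sigma_z$, and $\nu$ is the log discrepancy. The function $\nu$ is linear. It equals $2$ on the divisors $u_i=0$, equals $p+1$ on $E$, and equals $1$ on $A,B,C,G,H$ and on the strict transform of $f=0$. The sum (4.4) is the generating function of a rational cone, so $Z(f,s)$ is rational.

Put $s_1=2(p-1)/d$ and $s_2=2(p+1)/d$, so that $s_1+s_2=4p/d<1$. The form $s_1L_1+s_2L_2$ equals $2$ on both divisors $u_i=0$. On $A,B,C,E$ its values are

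$$\frac{6p+2}{d}<1,\qquad s_2<1,\qquad s_1<1,\qquad\frac{2(p+1)(2p+1)}{d}<p+1,$$

and it vanishes on $G$ and $H$. Hence $\nu\geq s_1L_1+s_2L_2\geq(4p/d)\min_iL_i$. It follows that $\nu(\rho)\ge(4p/d)\operatorname{ord}_\rho f$ on every cone $\sigma_z$. So (4.4) converges for $\operatorname{Re}(s)>-4p/d$.

The point $x=(1,0)$, $y=(0,1)$ satisfies $F=1$, and gives a rational point of $E_0^*$. Its residue class contributes a positive multiple of

$$\int_{\pi\mathcal O_K}|\tau|_K^{\,2p-1+sd/2}\,|d\tau| .$$

This tends to infinity as $s$ decreases to $-4p/d$. All other contributions are positive there, so $-4p/d$ is a pole. ∎

**Corollary 4.7.** *For the polynomial (4.1), we have $\limsup_j N_j^{1/j}=q^{4-4p/d}$. Its $F$-pure threshold at the origin is strictly less than $4p/d$.*

*Proof.* The first assertion follows from Theorem 4.6(2) and the relation between $Z(f,s)$ and the Poincaré series. The divisor $E_0$ has $a(v)/v(f)=4p/d$, so the $F$-pure threshold is at most $4p/d$. Equality would contradict Corollary 3.5 and Theorem 4.6(3). ∎

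**Example 4.8.** For $p=5$, take

$$f=AC+A^2B+x_1^{36}-2x_2^{36}+y_1^{36}-3y_2^{36}.$$

Its largest real pole is $-10/23$, and no eigenvalue of its monodromy has order divisible by $23$.

## References

1. T. Bitoun, *On a theory of the b-function in positive characteristic*, Selecta Math. 24 (2018).
2. G. Blanco, N. Budur, R. van der Veer, *Monodromy conjecture for semi-quasihomogeneous hypersurfaces*, Math. Nachr. 296 (2023).
3. Y. Boubakri, G.-M. Greuel, T. Markwig, *Invariants of hypersurface singularities in positive characteristic*, Rev. Mat. Complut. 25 (2012).
4. N. Budur, *On Hodge spectrum and multiplier ideals*, Math. Ann. 327 (2003).
5. N. Budur, Q. Shi, H. Zuo, *The monodromy conjecture for remarkable poles*, arXiv:2611.30999.
6. D. Davis, R. Yang, *Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements*, arXiv:2605.25314.
7. A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).
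8. P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
9. P. Deligne, N. Katz, *Groupes de monodromie en géométrie algébrique (SGA 7 II)*, Lecture Notes in Math. 340.
10. J. Denef, *Report on Igusa's local zeta function*, Astérisque 201–203 (1991).
11. J. Denef, K. Hoornaert, *Newton polyhedra and Igusa's local zeta function*, J. Number Theory 89 (2001).
12. M. Emerton, M. Kisin, *Unit L-functions and a conjecture of Katz*, Ann. of Math. 153 (2001).
13. L. H. Halle, J. Nicaise, *Motivic zeta functions of abelian varieties, and the monodromy conjecture*, arXiv:0902.3755.
14. L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. 12 (1979).
15. L. Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994).
16. N. Katz, W. Messing, *Some consequences of the Riemann hypothesis for varieties over finite fields*, Invent. Math. 23 (1974).
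17. J. Kollár, *Singularities of pairs*, Proc. Sympos. Pure Math. 62 (1997).
18. F. Loeser, *Fonctions d'Igusa p-adiques et polynômes de Bernstein*, Amer. J. Math. 110 (1988).
19. F. Loeser, M. Vaquié, *Le polynôme d'Alexander d'une courbe plane projective*, Topology 29 (1990).
20. M. Mustaţă, S. Takagi, K. Watanabe, *F-thresholds and Bernstein–Sato polynomials*, European Congress of Mathematics (2005).
21. C. Nakayama, *Nearby cycles for log smooth families*, Compositio Math. 112 (1998).
22. A. Perry, S. Schreieder, *Resolution of singularities in large characteristic*, in arXiv:2612.50916.
23. T. Stadnik, *The V-filtration for tame unit F-crystals*, Selecta Math. 20 (2014).
24. S. Takagi, K. Watanabe, *On F-pure thresholds*, J. Algebra 282 (2004).
25. A. N. Varchenko, *Asymptotic Hodge structure in the vanishing cohomology*, Math. USSR Izv. 18 (1982).
26. L. Wu, *The strong monodromy conjecture for hyperplane arrangements*, arXiv:2605.25335.
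27. W. A. Zúñiga-Galindo, *Igusa's local zeta functions of semiquasihomogeneous polynomials*, Trans. Amer. Math. Soc. 353 (2001).
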